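\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\whp}{\textit{whp}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\step}[2]{\medskip\noindent\underline{{\sc Step #1:} #2}\par\smallskip\noindent}

\title[Rainbow connection of sparse random graphs]{The Second Order Term in the Rainbow Connection of Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rainbow connectivity $rc(G)$ is the least number of colors in an edge coloring of $G$ in which every two vertices are joined by a path with no repeated color. Let $G=G(n,p)$ with $p=\frac{\log n+\omega}{n}$, $\omega\to\infty$, $\omega=o(\log n)$, and let $Z_1$ count its vertices of degree one. Frieze and Tsourakakis proved that $rc(G)\sim\max\{Z_1,\diam(G)\}$ with high probability (\whp) and conjectured that equality holds. We prove that \whp
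$$rc(G)=\max\Big\{Z_1,\ \frac{\log n}{\log\log n-\kappa+o(1)}\Big\},$$
where $\kappa\approx0.976$ is given by the area of an explicit convex region. The conjecture therefore holds for $\omega$ below about $\log\log\log n$, and fails from there on. We also disprove the corresponding conjecture for random $r$-regular graphs, for every fixed $r\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

A path in an edge colored graph is \emph{rainbow} if its edges have different colors. Following Chartrand, Johns, McKeon and Zhang \cite{CJMZ}, we write $rc(G)$ for the least number of colors with which the edges of a connected graph $G$ can be colored so that each pair of vertices is joined by a rainbow path. Clearly $rc(G)\ge\diam(G)$. Pendant edges need distinct colors, so if $G$ has at least three vertices then also $rc(G)\ge Z_1$, the number of vertices of degree one.

For the binomial random graph, Caro, Lev, Roditty, Tuza and Yuster \cite{Caro} and He and Liang \cite{HL} found the order of the threshold for $rc(G)\le r$ with $r$ fixed. Heckel and Riordan showed that rainbow connectivity 2 and diameter 2 have the same hitting time \cite{HR2}. For $r\ge3$ they conjectured that the two thresholds differ, and proved the upper bound in their conjecture \cite{HR}. The sparse case was taken up by Frieze and Tsourakakis \cite{FT}. Let
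$$L=\frac{\log n}{\log\log n}.$$
For $np=\log n+\omega$, $\omega\to\infty$, $\omega=o(\log n)$, they proved that $rc(G)\sim\max\{Z_1,L\}$ with high probability (\whp), and they conjectured that \whp
\begin{equation}\label{conj}
rc(G)=\max\{Z_1,\diam(G)\}.
\end{equation}
To our knowledge their estimate has remained the best one in this range.

They also gave a polylogarithmic bound for the random $r$-regular graph $G(n,r)$ and suggested that \eqref{conj} holds there too. Their bound was improved to $O(\log n)$ by Dudek, Frieze and Tsourakakis \cite{DFT} for $r\ge4$ and by Molloy \cite{Mo} for $r=3$. Kam\v{c}ev, Krivelevich and Sudakov \cite{KKS} obtained $O(\log n/\log r)$ for $r\ge5$. The lower bound used in this line of work is the diameter.

We settle \eqref{conj} in both models, and for $G(n,p)$ we determine the second order term. To define its coefficient, put
$$u_\theta=\sqrt{(1-\theta)e^\theta},\qquad w_\theta=e^\theta/2,\qquad \cW=\{(1,1)\}\cup\{(u_\theta,w_\theta):0\le\theta\le1\},$$
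$$\Phi(\alpha,\beta)=\max_{(u,w)\in\cW}\big(\beta^2+2u\alpha\beta+w\alpha^2\big),\qquad K=\{(\alpha,\beta)\in[0,\infty)^2:\Phi(\alpha,\beta)\le1\}.$$
Let $A$ be the area of $K$ and let
$$\kappa=1+\log(2A).$$
Since $(\alpha+\beta)^2\le\Phi\le\frac e2(\alpha+\beta)^2$ and $\Phi(1,0)>1$, we have $\log2\le\kappa<1$. Numerical integration gives $\kappa\approx0.976$; the proofs do not use this value.

\begin{theorem}\label{main}
Let $G=G(n,p)$, where $d=np$ satisfies $d-\log n\to\infty$ and $d=n^{o(1)}$. For every $\e>0$ there is a constant $C$ such that \whp
$$\max\Big\{Z_1,\frac{\log n}{\log d-\kappa+\e}\Big\}\le rc(G)\le\max\Big\{Z_1,\frac{\log n}{\log d-\kappa-\e}+C\Big\}.$$
In particular, if $\log d=o(\sqrt{\log n})$ then \whp
$$rc(G)=\max\Big\{Z_1,\ \frac{\log n}{\log d}+(\kappa+o(1))\frac{\log n}{(\log d)^2}\Big\}.$$
\end{theorem}

In this range $\diam(G)=\log n/\log d+O(1)$ \whp, by Riordan and Wormald \cite[Theorem 1.2]{RW}. So we can say where \eqref{conj} is true.

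\begin{corollary}\label{cor}
Let $np=\log n+\omega$, $\omega\to\infty$, $\omega=o(\log n)$, and fix $\e>0$.
\begin{enumerate}[(a)]
\item If $\omega\le\log\log\log n-\frac{\kappa+\e}{\log\log n}$, then \whp\ $rc(G)=Z_1$, and \eqref{conj} holds.
\item If $\omega\ge\log\log\log n-\frac{\kappa-\e}{\log\log n}$, then \whp\ \eqref{conj} fails.
\item If $\omega\ge\log\log\log n$, then \whp\ $rc(G)-\max\{Z_1,\diam(G)\}\sim\kappa\log n/(\log\log n)^2$.
\end{enumerate}
\end{corollary}

The diameter of $G(n,r)$ is \whp\ asymptotic to $\log_{r-1}n$ \cite{BV}. Our second theorem shows that here \eqref{conj} fails already in the leading term.

\begin{theorem}\label{regular}
For each $r\ge3$ there is $\delta_r>0$ such that, for large $n$, every connected $n$-vertex graph of maximum degree at most $r$ satisfies
$$rc(G)\ge\max\Big\{(1+\delta_r)\log_{r-1}n,\ \frac{\log((n-1)/3)}{\log(1+r/2)}\Big\}.$$
In particular, \whp\ $rc(G(n,r))\ge(1+\delta_r-o(1))\diam(G(n,r))$.
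\end{theorem}

Logarithms without a base are natural. We write $H$, $I$ and $D(\cdot\|\cdot)$ for entropy, mutual information and relative entropy. Section \ref{sketch} outlines the argument, Sections \ref{sec:main} and \ref{sec:reg} prove the two theorems, and Section \ref{sec:concl} lists what remains open.

\section{Sketch of approach}\label{sketch}

There are about $nd^q$ walks of length $q$, and about $n^2$ rainbow paths are needed. So the issue is the largest possible probability that a walk of about $q$ steps is rainbow when there are $q$ colors. We show that it is $e^{-(\kappa+o(1))q}$.
\begin{enumerate}[{\bf (a)}]
\item A uniformly random coloring gives $q!/q^q$, a factor $1/e$ per color. One can do better. Give two private colors to a small group of \emph{hub} vertices, and use them on the edges at these vertices. The walk should visit the group exactly once, entering and leaving on different colors. This has probability about $1/(2e)$, which exceeds $e^{-2}$.
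\item An edge can serve only one of its ends in this way. We therefore rank the vertices and let the higher end choose the color. Optimizing over the ranks produces the region $K$.
\item To show that no coloring does better, we cut the walk into nearly independent blocks. Within a block, colors are strongly correlated only in pairs that meet at a vertex. An entropy argument, modeled on Radhakrishnan's proof of Br\'egman's theorem \cite{Ra} and its hypergraph version \cite{Lu}, removes all other correlations. We prepare for it by conditioning on a small random sample, the pinning device of \cite{Mon,RT}.
\item What is left is a weighted count of matchings on the set of colors. We bound it with a Gaussian H\"older inequality of Chen, Dafnis and Paouris \cite{CDP}. Minkowski's inequality in the plane then shows that the ranking in (b) is optimal.
\item Janson's inequality turns the coloring of (b) into rainbow paths between all pairs. Vertices of low degree are handled by the recoloring used in \cite{FT}.
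\end{enumerate}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Note that $u_\theta\le1$. For $\theta<1/2$ we also have $w_\theta<1$, so these pairs are dominated by $(1,1)$. The other pairs in $\cW$ satisfy $u^2\le w$, so their quadratic forms are positive semidefinite. Hence $K$ is convex. It contains $(0,1)$ and $(\sqrt{2/e},0)$. For $b,R,t\ge0$ let
$$f(b,R)=\max_{(u,w)\in\cW}\Big(ub+\frac{wR}2\Big),\qquad \Xi(t)=\max_{(u,w)\in\cW}\big(2(u-1)t+w-1\big).$$
Then $f$ is subadditive and homogeneous of degree one, $f(b,0)=b$, and $\Xi$ is nonnegative and nonincreasing. For $\alpha>0$,
\begin{equation}\label{phi}
\Phi(\alpha,\beta)=\beta^2+f(2\alpha\beta,2\alpha^2)=(\alpha+\beta)^2+\alpha^2\,\Xi(\beta/\alpha).
\end{equation}

\subsection{Three inequalities}

\begin{lemma}\label{gauss}
If $g$ is standard normal, $b,R\ge0$ and $s\ge2$, then $\|b+\sqrt{R/s}\,g\|_s\le e^{f(b,R)-1}$.
\end{lemma}

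\begin{proof}
We may assume $R>0$. Let $N_2=\sqrt{b^2+R/2}$ and $N_\infty=\max_{x>0}xe^{-(x-b)^2/2R}$. From $\log x\le x-1$ we get $\log N_\infty\le b+R/2-1\le f(b,R)-1$. With $\theta=R/(2N_2^2)$ and $x=N_2e^{\theta/2}$,
$$f(b,R)\ge u_\theta b+\frac{w_\theta R}2=(1-\theta)x+\frac\theta2x^2\ge1-\frac\theta2+\log x=1+\log N_2.$$
So it suffices to bound the norm by $\max\{N_2,N_\infty\}$. This is an equality or trivial for $s=2$, so let $s>2$. By scaling we take $R=1$.

Let $\ell_s(b)=\log\|b+g/\sqrt s\|_s$, so that $\ell_2=\log N_2$. Let $\ell_\infty=\log N_\infty$, and write $y_s=\ell_s'$. The function $U(b,v)=\E|b+\sqrt v\,g|^s$ satisfies $U_v=U_{bb}/2$ and $bU_b+2vU_v=sU$. At $v=1/s$ this gives
$$y_s'=s(1-by_s-y_s^2),\qquad y_s(0)=0,$$
which also holds for $s=2$. The function $y_\infty$ is the positive root of $1-by-y^2=0$, and $y_\infty'<0$. We make two comparisons.

First, $y_s-y_\infty$ is negative at $0$ and has positive derivative at each of its zeros. So $\ell_s-\ell_\infty$ has no interior local maximum, and it tends to $0$ as $b\to\infty$. Hence if $\ell_s\le\ell_\infty$ at $b_0$, the same is true on $[b_0,\infty)$.

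Second, $y_2=b/(b^2+1/2)$ has positive derivative on $[0,1/\sqrt2)$. On this interval $y_s-y_2$ has positive derivative at each of its zeros, including $0$. So $y_s\ge y_2$ there, and the equation then gives $(y_s-y_2)'\le s-2$. Thus $\ell_s-\ell_2$ increases on this interval, and
\begin{equation}\label{growth}
\ell_s(b)-\ell_2(b)\le\ell_s(0)-\ell_2(0)+(s-2)b^2/2.
\end{equation}
It is therefore enough to find one $b_0<1/\sqrt2$ with $\ell_s(b_0)\le\min\{\ell_2(b_0),\ell_\infty(b_0)\}$. We take $b_0=(1-\theta)/\sqrt\theta$. Then the maximum defining $N_\infty$ is at $x=\theta^{-1/2}$, and $N_2^2/N_\infty^2=e^\theta((1-\theta)^2+\theta/2)$.

\smallskip\noindent{\bf Case 1: $s\le5$.} Take $\theta=0.8$. Then $b_0^2=1/20$ and $N_2^2/N_\infty^2=0.979\ldots<1$. Write $\ell_s(0)=-\frac12+\frac{\eta(s)}s$, where $\eta(s)=\log\E|g|^s-\frac s2\log\frac se$. We have $\eta(2)=1-\log2$. From $\E|g|^s=2^{s/2}\Gamma(\frac{s+1}2)/\sqrt\pi$ and Gauss's integral for $\Gamma'/\Gamma$,
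$$\eta'(s)=\frac12\int_0^\infty e^{-st/2}\Big(\frac1t-\frac1{2\sinh(t/2)}\Big)dt\le\frac12\int_0^\infty e^{-st/2}\frac t{24}\,dt\le\frac1{48}.$$
Hence $\ell_s(0)-\ell_2(0)\le\frac{s-2}s\big(\frac1{48}-\frac{1-\log2}2\big)\le-\frac{s-2}{40}$, and \eqref{growth} gives $\ell_s(b_0)\le\ell_2(b_0)$.

\smallskip\noindent{\bf Case 2: $s\ge5$.} Take $\theta=0.82$. Then $N_2^2/N_\infty^2=1.004\ldots>1$. We have
$$e^{s\ell_s(b_0)}=\sqrt{s/2\pi}\int e^{sV(x)}dx,\qquad V(x)=\log|x|-(x-b_0)^2/2.$$
On the two half-lines $V$ is maximized at $x_+=\theta^{-1/2}$ and $x_-=-\theta^{1/2}$, and
$$V(x_+)=\ell_\infty(b_0),\qquad V(x_+)-V(x_-)=\frac1{2\theta}-\frac\theta2-\log\theta>0.398.$$
Now $V''\le-1$ everywhere, and $V''\le-1-\theta$ between $0$ and $x_\pm$. Therefore
$$e^{s(\ell_s(b_0)-\ell_\infty(b_0))}\le\frac{1+(1+\theta)^{-1/2}}2\,(1+e^{-0.398s})\le0.871\cdot1.137<1.\qedhere$$
\end{proof}

We use the following case of \cite[Theorem 1(i)]{CDP}. If $(G_i)$ is a centered Gaussian vector with covariance matrix $\Sigma$, and $\operatorname{diag}(s_i\Sigma_{ii})-\Sigma$ is positive semidefinite, then $\E\prod_ih_i(G_i)\le\prod_i\|h_i(G_i)\|_{s_i}$ for nonnegative measurable $h_i$.

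\begin{lemma}\label{match}
Let $b\in[0,\infty)^q$ and let $\mathcal X$ be a finite family of vectors in $[0,\infty)^q$. Put $|x|=\sum_ix_i$, $\lambda_{ij}=\sum_{x\in\mathcal X}x_ix_j$ and $R_i=\sum_{x\in\mathcal X}x_i|x|$. Then, summing over all matchings $M$ on $[q]$,
$$Z:=\sum_M\ \prod_{ij\in M}\lambda_{ij}\prod_{i\text{ unmatched}}b_i\ \le\ \exp\Big(\sum_if(b_i,R_i)-q\Big).$$
\end{lemma}

\begin{proof}
Vectors with at most one nonzero entry do not affect $Z$, and we ignore them. For every other $x$ we find a nonnegative vector $x'$ and a probability vector $\pi$ with
$$x_i'x_j'\ge x_ix_j\ \ (i\ne j),\qquad \pi_i\le\tfrac12,\qquad (x_i')^2\le\pi_ix_i|x|.$$
If no entry exceeds $|x|/2$, take $x'=x$ and $\pi=x/|x|$. Otherwise suppose $x_1>y:=|x|-x_1$ and let $t=(y/x_1)^{1/4}$. Take $x_1'=tx_1$, $\pi_1=1/2$, and $x_j'=x_j/t$, $\pi_j=x_j/(2y)$ for $j>1$. Then $(x_i')^2=2\sqrt{x_1y}\,\pi_ix_i\le\pi_ix_i|x|$ for all $i$.

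Let $\Sigma=\sum_xx'x'^{\,T}$. By Cauchy--Schwarz, $(\sum_ix_i'v_i)^2\le\sum_ix_i|x|v_i^2$ for all $v$. So $\operatorname{diag}(R_i)-\Sigma$ is positive semidefinite. Also $\Sigma_{ii}\le R_i/2$ and $\Sigma_{ij}\ge\lambda_{ij}$ for $i\ne j$. Let $(G_i)$ be centered Gaussian with covariance $\Sigma$. Wick's formula and the inequality above give
$$Z\le\E\prod_i(b_i+G_i)\le\prod_i\|b_i+G_i\|_{s_i},\qquad s_i=R_i/\Sigma_{ii}\ge2,$$
where the $i$th factor is $b_i\le e^{b_i-1}$ if $\Sigma_{ii}=0$. Now apply Lemma \ref{gauss}.
\end{proof}

For $y,y'\in\mathbb R^2$ let $W(y,y')=\max\{y_1y_2',\,y_2y_1'\}$.

\begin{lemma}\label{mink}
Let $Y,Y'$ be independent copies of a random vector with finitely many values in $(0,\infty)^2$. If $Y\cdot x\le1+\delta$ always holds for all $x\in K$, then $\E\,W(Y,Y')\le(1+\delta)^2/(2A)$.
\end{lemma}

\begin{proof}
For each value $y$ take a segment with outer normal $y$ and length $\Pr[Y=y]\,\|y\|_2$. Ordered by slope, these segments form a concave chain. Together with the two axes it bounds a convex polygon $K'$. Cutting $K'$ into rectangles and triangles shows that its area is $\frac12\E\,W(Y,Y')$. The mixed area of $K'$ and $K$ is $\frac12\E\max_{x\in K}Y\cdot x\le(1+\delta)/2$, since the sides on the axes contribute nothing. By Minkowski's inequality \cite[Section 7.2]{Sch}, the square of the mixed area is at least the product of the two areas.
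\end{proof}

\subsection{The probability that a walk is rainbow}

Let $P$ be a reversible Markov chain on a finite set, with $P(v,v)=0$ and positive stationary distribution $\sigma$. Norms and inner products are taken with respect to $\sigma$, and $J$ is the projection onto the constants.

\begin{lemma}\label{walk}
For every $\e>0$ there is $\delta>0$ such that the following holds for large $q$. Suppose that $\|P-J\|_{2\to2}\le q^{-1/2}$ and that the pairs of states are colored with $q$ colors. If $\ell\ge(1-\delta)q$, then the stationary walk of $\ell$ steps sees $\ell$ distinct colors with probability at most $e^{-(\kappa-\e)q}$.
\end{lemma}

\begin{proof}
Fix a large integer $k$, let $\delta=1/k$, and assume $\ell\le q$. It suffices to show that every sequence of examples with $q\to\infty$ has a subsequence on which the logarithm of the probability is at most $-\kappa q+O(q\log k/k)+o(q)$. Constants in $O(\cdot)$ are absolute, and $o(\cdot)$ refers to $q\to\infty$ with $k$ fixed.

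A \emph{block} is a walk $X_0,\dots,X_k$; we write $c_t$ for the color of $X_{t-1}X_t$. Let $\nu$ be the stationary law of a block. Write $P=\sum_iP_i$, where $P_i$ keeps the transitions of color $i$. Let $a_i=P_i\one$ and $\bar a_i=\langle\one,a_i\rangle$.

\step{1}{Independent blocks}
Let $F(j)$ be the probability that $j$ independent blocks see $jk$ distinct colors. Define $\|h\|_*=\|h\|_1+q^{-1/2}\|h\|_2$. We have $\sum_i\|P_ih\|_1\le\|h\|_1$ and
$$\sum_i\|P_ih\|_2\le\sqrt q\,\big\|P|h|\big\|_2\le\sqrt q\,\|h\|_1+\|h\|_2.$$
So $\sum_i\|P_ih\|_*\le2\|h\|_*$. Also $P^2=J+E$, where $\|Eh\|_*\le2\|h\|_2/q\le2q^{-1/2}\|h\|_*$.

Cut the walk into $m_0=\lfloor\ell/(k+2)\rfloor$ blocks separated by gaps of two steps. For a word $\mathbf c\in[q]^k$ let $P_{\mathbf c}=P_{c_1}\cdots P_{c_k}$. The blocks see the words $\mathbf c^1,\dots,\mathbf c^{m_0}$ with probability
$$\langle\one,P_{\mathbf c^1}(J+E)P_{\mathbf c^2}\cdots(J+E)P_{\mathbf c^{m_0}}\one\rangle.$$
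Expand the product. Each term factorizes at its $J$'s. An isolated block contributes the $\nu$-probability of its word. For a run of $j\ge2$ blocks joined by $E$'s, the absolute values of the contributions, summed over all words, are at most $2\cdot2^{kj}(2q^{-1/2})^{j-1}\le(4^{k+1}q^{-1/2})^{j-1}$. A term with $t$ factors $E$ has at least $m_0-2t$ isolated blocks. Let $t_0=\lceil q/k^2\rceil$ and separate the terms with $t\le t_0$ from the rest. For large $q$ we get
\begin{equation}\label{indep}
\Pr[\text{the walk is rainbow}]\le2^{m_0}\big(F(m_0-2t_0)+e^{-3q}\big).
\end{equation}

\step{2}{Ports and clumps}
Call a color \emph{ordinary} if $\bar a_i\le k^2/q$. At most $t_0$ colors are not ordinary. Let $\e_0=e^{-3k^2}$ and $\Gamma(i,j)=\nu(c_1=i,c_2=j)$, which is symmetric. Pass to a subsequence on which the $\nu$-law of $q\Gamma(c_1,c_2)$ converges weakly on $[0,\infty]$. Choose $\gamma>0$ so that the limit gives $(0,\gamma]$ mass less than $\e_0/(4k)$. There is then a sequence $\gamma_q\to0$ with
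$$\nu\big(\gamma_q<q\Gamma(c_1,c_2)<\gamma\big)\le\e_0/(3k).$$
Let $\cG$ be the graph on the ordinary colors in which $i\ne j$ are adjacent if $q\Gamma(i,j)\ge\gamma$. Its degrees are at most $\Delta=k^2/\gamma$. Put $\zeta=\e_0/(6k\Delta)$, and let $\cH_v$ be the set of ordinary colors with $a_i(v)\ge\zeta$. Thus $|\cH_v|\le1/\zeta$. The \emph{ports} at $v$ are the vertex sets of the components of $\cG[\cH_v]$.

A block is \emph{bad} if one of the following holds for some $t$:
\begin{enumerate}[(i)]
\item $\gamma_q<q\Gamma(c_t,c_{t+1})<\gamma$;
\item $c_t,c_{t+1}$ are adjacent in $\cG$ but are not both in $\cH_{X_t}$;
\item $c_t\in\cH_{X_{t-1}}\cap\cH_{X_t}$.
\end{enumerate}
Event (i) has probability at most $\e_0/3$. Event (ii) has probability at most $2k\Delta\zeta=\e_0/3$, by the Markov property in both directions. For (iii), the set $V_i=\{v:i\in\cH_v\}$ has $\sigma(V_i)\le k^2/(\zeta q)$, so
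$$\sum_i\langle\one_{V_i},P\one_{V_i}\rangle\le\sum_i\big(\sigma(V_i)^2+q^{-1/2}\sigma(V_i)\big)=o(1).$$
Thus a block is bad with probability at most $\e_0$.

A block is \emph{good} if it is not bad and its colors are distinct and ordinary. Let $m=m_0-4t_0=(1-O(1/k))q/k$. Let $F^*$ be the probability that $m$ independent blocks are good and have disjoint sets of colors. Among blocks with disjoint sets of colors, at most $t_0$ contain a color that is not ordinary. The probability that more than $t_0$ blocks are bad is at most $2^{m_0}\e_0^{t_0}$. So \eqref{indep} gives
\begin{equation}\label{good}
\Pr[\text{the walk is rainbow}]\le4^{q/k}(F^*+2e^{-3q}).
\end{equation}
We may assume that $F^*\ge e^{-2q}$.

Give every edge an \emph{owner}, one of its two ends. If possible, choose an end $v$ for which $\cH_v$ contains the color of the edge. The \emph{mark} of an edge at an end $v$ is its color if $v$ owns it, and $0$ otherwise. Consider the two marks at an interior vertex $X_t$ of a good block. If they lie in the same port at $X_t$, they form a \emph{clump} of size two. Otherwise each nonzero mark forms a clump of size one. The clumps of a block are disjoint, and they cover all its colors except possibly $c_1$ and $c_k$.

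We write $e\in B$ if $e$ is a clump of the good block $B$, and also use $B$ for its set of clumps. The two colors of a clump are within distance $1/\zeta$ in $\cG$. So the set $\cE$ of possible clumps has size at most $Cq$, with $C\ge1$ independent of $q$. We claim that for some $\eta=o(1)$, $\eta>0$,
\begin{equation}\label{spread}
\nu(B\text{ is good and }e,e'\in B)\le\eta/q\qquad\text{for all distinct }e,e'\in\cE.
\end{equation}
Take $i\in e$ and $j\in e'$. If they are consecutive in a good block and in different clumps, then $\Gamma(i,j)\le\gamma_q/q$, as none of (i)--(iii) holds. For positions with $|s-t|\ge2$,
$$\nu(c_s=i,c_t=j)=\langle a_i,P^{|s-t|-1}a_j\rangle\le\bar a_i\bar a_j+q^{-1/2}\sqrt{\bar a_i\bar a_j}=o(1/q).$$
Summing over the positions proves \eqref{spread}.

\step{3}{Pinning}
Let $B_1,\dots,B_m$ be independent blocks conditioned on the event defining $F^*$. Let $M$ be the set of all their clumps, and let $\xi_e$ be the indicator of $e\in M$. Independently, let $S$ contain each element of $\cE$ with probability $\tau=1/(Ck)$. Given $S$ and $\xi_S=(\xi_e)_{e\in S}$, define for a fixed good block $B$
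$$\rho_1(B)=\Big|\Pr[B\subseteq M\mid S,\xi_S]-\prod_{e\in B}\Pr[e\in M\mid S,\xi_S]\Big|.$$
We claim that $\E\sum_B\nu(B)\rho_1(B)=o(1)$. By telescoping, Pinsker's inequality and Cauchy--Schwarz, it suffices to prove
\begin{equation}\label{pin}
\sum_{e\in\cE}\sum_{B\ni e}\nu(B)\,I(\xi_e;\xi_{B\setminus e}\mid S,\xi_S)=o(1).
\end{equation}
Fix $e$, and for a fixed set $S$ let $h(S)=H(\xi_e\mid\xi_S)\in[0,\log2]$. For any $T\subseteq\cE$ we have $\E\,h(S\cup T)=\tau^{-|T|}\E[h(S)\one_{T\subseteq S}]$. So the inner sum in \eqref{pin} equals $\E[h(S)(\E Y_e-Y_e)]$, where
$$Y_e=\sum_{B\ni e}\nu(B)\,\tau^{-|B\setminus e|}\one_{B\setminus e\subseteq S}.$$
Two summands are independent unless their blocks share a second clump. Since $\sum_{B\ni e}\nu(B)\le k^3/q$, \eqref{spread} gives $\operatorname{Var}Y_e\le\tau^{-2k}(k^3/q)(k\eta/q)=o(q^{-2})$. Each inner sum is therefore $o(1/q)$, and \eqref{pin} follows.

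We also have $H(\xi_S\mid S)\le(q/k)\log2$. By Markov's inequality we can fix $S$ and a value of $\xi_S$, of probability at least $e^{-q/k}$, for which $\sum_B\nu(B)\rho_1(B)=o(1)$. From now on we condition on this value too. Thus $(B_1,\dots,B_m)$ has law $\nu^m$ conditioned on an event $\cA$ with $\nu^m(\cA)\ge F^*e^{-q/k}$. This law is invariant under permuting the blocks and under reversing any of them. If $\pi$ is the law of $B_1$, then
\begin{equation}\label{split}
-\log\nu^m(\cA)=mD(\pi\|\nu)+mH(B_1)-H(B_1,\dots,B_m).
\end{equation}
In particular $D(\pi\|\nu)\le3q/m=O(k)$. Consequently
\begin{equation}\label{rare}
\text{every event of $\nu$-probability $o(1)$ has $\pi$-probability $o(1)$.}
\end{equation}

\step{4}{From blocks to clumps}
Let $p_e=\Pr[e\in M]=m\pi(e\in B)$ and $N=\sum_ep_e$. We show that
\begin{equation}\label{tc}
mH(B_1)-H(B_1,\dots,B_m)\ge N-\sum_ep_e\log p_e-H(M)-o(q).
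\end{equation}
Let $U_j$ be the set of clumps of $B_j,\dots,B_m$. It is determined by $M,B_1,\dots,B_{j-1}$, so $H(B_1,\dots,B_m)\le H(M)+\sum_jH(B_j\mid U_j)$. Hence the left side of \eqref{tc} is at least $\sum_jI(B_j;U_j)-H(M)$. As $B_j\subseteq U_j$ always,
$$I(B_j;U_j)\ge-\sum_B\pi(B)\log\Pr[B\subseteq U_j].$$
For fixed $B$, let $\rho_2(B)$ be the probability that two of its clumps lie in the same $B_i$. Put $x_j=(m-j+1)/m$. Since the blocks are exchangeable,
$$\Pr[B\subseteq U_j]\le x_j^{|B|}\prod_{e\in B}p_e+\rho_1(B)+\rho_2(B).$$
Call a pair of clumps \emph{close} if they lie in a common $B_i$ with probability at least $\sqrt\eta$. There are at most $mk^2/\sqrt\eta$ close pairs. By \eqref{spread}, the good blocks containing one have $\nu$-measure $o(1)$. All other good blocks have $\rho_2\le k^2\sqrt\eta$. So, by \eqref{rare}, $\rho_1+\rho_2\to0$ in $\pi$-probability.

Take $j$ uniform in $[m]$ and $B$ independently with law $\pi$. Let $\Lambda=-\log(x_j^{|B|}\prod_{e\in B}p_e)\ge0$. Its second moment is bounded as $q\to\infty$, because $\frac1m\sum_j\log^2x_j$ and $\frac1m\sum_{e\in\cE}p_e\log^2p_e$ are bounded. The variable $-\log\min\{1,e^{-\Lambda}+\rho_1+\rho_2\}$ lies in $[0,\Lambda]$ and differs from $\Lambda$ by $o(1)$ in probability. So its mean is $\E\Lambda-o(1)$. Finally, $m\E\Lambda=(1-o(1))N-\sum_ep_e\log p_e$. This proves \eqref{tc}.

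\step{5}{Counting the clumps}
Let $X$ be the vertex at a uniformly random interior position of $B_1$, and let $X^-,X^+$ be its predecessor and successor. Let $c^-,c^+$ be the marks at $X$ of the two edges. Define the expected numbers of visits
$$\mu(v,c,c')=m(k-1)\Pr[X=v,\,c^-=c,\,c^+=c'],\qquad\mu_v=\sum_{c,c'}\mu(v,c,c').$$
They are symmetric in $c,c'$. Let $o_v=\Pr[c^+\ne0\mid X=v]$, with $o_v=0$ if $\mu_v=0$. Choose $(\alpha_v,\beta_v)\in K$ to maximize $\alpha^{o_v}\beta^{1-o_v}$. With the convention $0/0=0$, set
$$\omega_v(0)=\beta_v,\qquad\omega_v(i)=\alpha_v\frac{\Pr[c^+=i\mid X=v]}{o_v},\qquad\hat\mu(v,c,c')=\mu_v\,\omega_v(c)\,\omega_v(c').$$
For a port $T$ at $v$ let $\alpha_T=\sum_{i\in T}\omega_v(i)$.

Call a triple $(v,c,c')$ \emph{special} if $c,c'$ are distinct colors in one port at $v$, or if one of them is $0$ and the other is in $\cH_v$. A special triple yields exactly one clump. Let $\mu_e^*$ be the expected number of times that $e$ arises from other triples; this is zero if $|e|=2$. Let $\lambda_e$ be $\mu_e^*$ plus the sum of $\hat\mu$ over the special triples yielding $e$. Then $N=\sum_{\rm special}\mu+\sum_e\mu_e^*$, and the log-sum inequality gives
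\begin{equation}\label{logsum}
\sum_ep_e\log\frac{p_e}{\lambda_e}\le\sum_{\rm special}\mu\log\frac\mu{\hat\mu}.
\end{equation}

Apply Lemma \ref{match} with $b_i=\lambda_{\{i\}}+1/k$. For $\mathcal X$ take the restrictions of $\sqrt{2\mu_v}\,\omega_v$ to the ports at $v$, for all $v$. The pair weights in the lemma are then the $\lambda_{\{i,j\}}$. The quantity $Z$ is a sum over families of disjoint clumps, with weight $\lambda_e$ for each clump and $1/k$ for each uncovered color. Our family $M$ leaves $O(q/k)$ colors uncovered, so Jensen's inequality gives
$$H(M)+\sum_ep_e\log\lambda_e\le\log Z+O(q\log k/k).$$
By the lemma and the subadditivity of $f$,
$$\log Z\le-q+\frac qk+\sum_e\mu_e^*+\sum_v\mu_v\sum_Tf(2\alpha_T\beta_v,2\alpha_T^2).$$
Combining these with \eqref{logsum}, we get
\begin{multline}\label{mid}
H(M)+\sum_ep_e\log p_e-N\le-q+\sum_{\rm special}\Big(\mu\log\frac\mu{\hat\mu}-\mu\Big)\\
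+\sum_v\mu_v\sum_Tf(2\alpha_T\beta_v,2\alpha_T^2)+O(q\log k/k).
\end{multline}
The triples $(v,i,i)$ with $i\in\cH_v$ have $\mu=0$. For every other non-special triple, add $\mu\log(\mu/\hat\mu)-\mu+\hat\mu\ge0$ to the right side. The added terms $\hat\mu$ at $v$ sum to $\mu_v\big[(\alpha_v+\beta_v)^2-\sum_T(2\alpha_T\beta_v+\alpha_T^2)\big]$. Together with the $f$ terms at $v$ they give
$$\mu_v\Big[(\alpha_v+\beta_v)^2+\sum_{T:\,\alpha_T>0}\alpha_T^2\,\Xi(\beta_v/\alpha_T)\Big]\le\mu_v\Phi(\alpha_v,\beta_v)\le\mu_v,$$
by \eqref{phi} and the monotonicity of $\Xi$. This is cancelled by the terms $-\mu$. So the left side of \eqref{mid} is at most $-q+\sum_{\rm all}\mu\log(\mu/\hat\mu)+O(q\log k/k)$.

Let $z_v=(o_v/\alpha_v,\,(1-o_v)/\beta_v)$. Let $\psi(v,v')$ be the first coordinate of $z_v$ if $v$ owns $vv'$, and the second otherwise. Then
$$\sum_{\rm all}\mu\log\frac\mu{\hat\mu}=m(k-1)\big[I(c^-;c^+\mid X)+2\E\log\psi(X,X^+)\big].$$
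On the other hand, the chain rule and the convexity of relative entropy give
$$D(\pi\|\nu)\ge(k-1)\big[I(X^-;X^+\mid X)+D_1\big],\qquad D_1=\E\,D\big(\text{law of $X^+$ given $X$}\,\|\,P(X,\cdot)\big).$$
Also $I(X^-;X^+\mid X)\ge I(c^-;c^+\mid X)$. Substituting in \eqref{split} and \eqref{tc},
\begin{equation}\label{last}
\log F^*\le-q+m(k-1)\big[2\E\log\psi(X,X^+)-D_1\big]+O(q\log k/k)+o(q).
\end{equation}

\step{6}{The area of $K$}
Since $K$ is convex, the optimality of $(\alpha_v,\beta_v)$ gives $z_v\cdot x\le1$ for all $x\in K$. Round each coordinate of $z_v$ up to a positive multiple of $1/k$, obtaining $y_v\in[1/k,2]^2$. There are at most $4k^2$ possible values, and $y_v\cdot x\le1+1/k$ on $K$. Let $Y=y_X$ and $Y^+=y_{X^+}$.

By invariance under reversal, the laws of $(X,X^+)$ and $(X^+,X)$ are within $1/(k-1)$ in total variation. Exactly one of $X,X^+$ owns the edge between them. Hence
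$$2\E\log\psi(X,X^+)\le\E\log W(Y,Y^+)+O(\log k/k).$$
For a value $y$, let $\sigma[y]$ and $P[v,y]$ be the measures of $\{v':y_{v'}=y\}$ under $\sigma$ and $P(v,\cdot)$. By Chebyshev's inequality and the spectral hypothesis, $P[v,y]\le\sigma[y]+k^{-3}$ for all $y$, unless $v$ lies in a set of $\sigma$-measure $o(1)$. By \eqref{rare}, $X$ lies in this set with probability $o(1)$, and there we use $P[v,y]\le k^3(\sigma[y]+k^{-3})$. If $\pi^+$ is the law of $Y^+$, then data processing and Jensen's inequality give
\begin{align*}
D_1&\ge I(X;Y^+)+\E\log\frac{\pi^+(Y^+)}{P[X,Y^+]}\\
&\ge I(Y;Y^+)-\log\sum_y(\sigma[y]+k^{-3})-o(1)\ \ge\ I(Y;Y^+)-\frac4k-o(1).
\end{align*}
Let $Y^*$ have law $\pi^+$ and be independent of $Y$. Jensen's inequality gives
$$\E\log W(Y,Y^+)-I(Y;Y^+)\le\log\E\,W(Y,Y^*).$$
The laws of $Y$ and $Y^*$ are within $1/(k-1)$ and $W\le4$. So by Lemma \ref{mink} the right side is at most $-\log(2A)+O(1/k)$. Thus the bracket in \eqref{last} is at most $1-\kappa+O(\log k/k)+o(1)$. As $m(k-1)\le q$, we get $\log F^*\le-\kappa q+O(q\log k/k)+o(q)$, and \eqref{good} completes the proof.
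\end{proof}

\subsection{The lower bound}

Let $A_G$ be the adjacency matrix of $G$. For $d\ge\log n$ we have $\|A_G-\E A_G\|=O(\sqrt d)$ \whp\ \cite[Theorem 5.2]{LR}. So the largest eigenvalue is $\rho=d+O(\sqrt d)$, all others are $O(\sqrt d)$ in absolute value, and the unit Perron vector $\varphi$ is within $O(d^{-1/2})$ of the constant unit vector. In particular $\varphi(v)\ge1/(2\sqrt n)$ for at least $n/2$ vertices. Also $\varphi>0$, since $G$ is \whp\ connected.

The chain $P(v,v')=A_G(v,v')\varphi(v')/(\rho\varphi(v))$ is reversible with $\sigma=\varphi^2$, and $\|P-J\|=O(d^{-1/2})$. A given walk of length $\ell$ from $x$ to $y$ has stationary probability $\varphi(x)\varphi(y)\rho^{-\ell}$.

Let $q=\lfloor\log n/(\log d-\kappa+2\e)\rfloor$. Then $q\to\infty$ and $q=o(d)$, so Lemma \ref{walk} applies. Suppose that some coloring with $q$ colors joins all pairs by rainbow paths. Then
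$$\sum_{\ell\le q}\rho^\ell\,\Pr[\text{the walk of $\ell$ steps is rainbow}]\ge\frac n2\Big(\frac n2-1\Big)\frac1{4n}\ge\frac n{20}.$$
The terms with $\ell<(1-\delta)q$ sum to at most $n^{1-\delta+o(1)}$. By Lemma \ref{walk}, the others sum to at most $q\rho^qe^{-(\kappa-\e)q}\le nqe^{-\e q/2}=o(n)$. This is a contradiction. Since $\e$ is arbitrary and $rc(G)\ge Z_1$, the lower bound follows.

\subsection{Coloring the edges}

In our coloring each vertex receives a label, and the labels of its ends determine the color of an edge.

\begin{lemma}\label{design}
For every $\e>0$ there is $C$ such that the following holds for large $\ell$. There is a finite probability space $\Omega$, with all atoms at least $1/(C\ell)$, and a symmetric map $\chi:\Omega^2\to[\ell+C]$ with the following property. Let $\omega_0,\dots,\omega_\ell$ be independent samples from $\Omega$, and forbid any two colors. With probability at least $e^{-(\kappa+\e)\ell}$, the colors $\chi(\omega_{t-1},\omega_t)$, $1\le t\le\ell$, are distinct and not forbidden.
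\end{lemma}

\begin{proof}
\step{1}{The types}
Choose finitely many points $x=(\alpha,\beta)$ with $\alpha,\beta>0$ and $\Phi(x)=1$, including one on the line $\alpha+\beta=1$. At each, choose $(u,w)\in\cW$ attaining the maximum in $\Phi$, taking $(1,1)$ when possible. Any other choice is $(u_\theta,w_\theta)$ with $\theta\ge1/2$. Moreover $\theta<1$, because $u_\theta$ has infinite slope at $1$. Put
$$Q=\begin{pmatrix}w&u\\u&1\end{pmatrix},\qquad z=Qx.$$
Since $Q$ is positive semidefinite, $z\cdot x'\le1$ for all $x'\in K$, with equality at $x$. These half-planes cut from the quadrant a polygon containing $K$. Its area $A'$ is as close to $A$ as we wish if the points are dense enough.

Divide the sides that are not on the axes into short pieces, numbered $s=1,\dots,S$ from the $\beta$-axis to the $\alpha$-axis. We call $s$ a \emph{type}. It inherits $x_s,z_s,Q_s,u_s,w_s$ from its side. The pieces on $\alpha+\beta=1$ come first and are called \emph{plain}. The others are \emph{hub} types. Piece $s$ is a translate of $l_s(z_{s,2},-z_{s,1})$ for some $l_s>0$. Computing the area by triangles at the origin and by vertical strips,
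$$2A'=\sum_sl_s=2\sum_{s>t}l_sl_tz_{s,1}z_{t,2}+\sum_sl_s^2z_{s,1}z_{s,2}.$$
So $\sigma_s=l_s/(2A')$ is a probability distribution. If $A'$ is close to $A$ and the pieces are short, then
\begin{equation}\label{ray}
2\sum_{s>t}\sigma_s\sigma_tz_{s,1}z_{t,2}\ge\frac{e^{-\e/2}}{2A}.
\end{equation}

Give the vertices of a path of length $\ell$ independent types with law $\sigma$, and let each edge be owned by its end of larger type. A vertex of type $s$ has weight $1$, $u_s$ or $w_s$ according as it owns $0$, $1$ or $2$ edges. The weight of the type sequence is the product of the vertex weights, or zero if two consecutive types agree.

Index matrices by pairs $(s,i)$, where $i=1$ stands for an edge owned by the vertex and $i=2$ for one that is not. Let $\mathbf Q$ be block diagonal with blocks $Q_s$. Let $\mathbf T$ be symmetric, with $\sqrt{\sigma_s\sigma_t}$ in position $((s,1),(t,2))$ for $s>t$, the same in the transposed position, and zeros elsewhere. The expected weight is at least a positive constant times the sum of the entries of $(\mathbf{QT})^\ell$. This sum is at least the $\ell$th power of the spectral radius of $\mathbf Q^{1/2}\mathbf T\mathbf Q^{1/2}$. The vector $(\sqrt{\sigma_s}\,Q_s^{1/2}x_s)_s$ has norm one, and its Rayleigh quotient is the left side of \eqref{ray}. Hence the expected weight is at least a constant times $e^{-\e\ell/2}(2A)^{-\ell}$.

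For a type sequence, let $n_0$ count the edges with plain owners. For a hub type $s$, let $n_1(s)$ and $n_2(s)$ count the vertices of type $s$ that own one and two edges. These counts have $\ell^{O(1)}$ possible values; here and below constants may depend on $\e$. Fix values for which the corresponding sequences carry an $\ell^{-O(1)}$ fraction of the expected weight.

\step{2}{The colors}
Put $M_s=n_0+2$ for plain $s$ and $M_s=n_2(s)+\lceil n_1(s)/2\rceil+2$ for hub $s$. A label is a triple $(s,i,j)$, where $s$ has law $\sigma$, and $i\in\mathbb Z_{M_s}$ and $j\in\mathbb Z_2$ are uniform. Consider labels $(s,i,j)$ and $(s',i',j')$ with $s>s'$. If $s$ is a hub type, their color is $(s,i,j+j')$. If $s$ is plain, then so is $s'$, and their color is $i+i'\in\mathbb Z_{n_0+2}$. Labels of equal type get the color $0\in\mathbb Z_{n_0+2}$. This uses $\ell+O(1)$ colors, and all atoms are $\Omega(1/\ell)$.

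Condition on a type sequence with the chosen counts. The relevant sums along the path are independent and uniform. So the plain edges receive distinct allowed colors with probability at least $n_0!/(n_0+2)^{n_0}\ge e^{-n_0-2}$, and the hub types behave independently.

Fix a hub type, with parameter $\theta$ and counts $n_1,n_2$ not both zero. At the cost of a constant factor, assume that $n_1$ is even and that the indices $i$ are drawn from a set of $M=n_2+n_1/2$ values not involving a forbidden color. The edges owned by this type then get distinct colors with probability
$$\frac{M!}{(M-n_2)!\,(2M)^{n_2}}\cdot\frac{n_1!}{(2M)^{n_1}}=\ell^{O(1)}\exp\Big(M\big[(1-y)\log(1-y)+y-y\log2-2\big]\Big),$$
where $y=n_2/M$, by Stirling's formula. Now $(1-y)\log(1-y)+y\ge(1-y)\log(1-\theta)+\theta$. So the exponential is at least
$$\exp\Big(M\big[(1-y)\log(1-\theta)+\theta-y\log2-2\big]\Big)=e^{-n_1-2n_2}\,u_\theta^{n_1}w_\theta^{n_2}.$$
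Thus the conditional probability of success is at least $\ell^{-O(1)}e^{-\ell}$ times the weight of the sequence. Averaging gives at least $\ell^{-O(1)}e^{-(\kappa+\e/2)\ell}$, which suffices.
\end{proof}

\begin{remark}
A uniformly random coloring with $\ell+C$ colors makes a path of length $\ell$ rainbow with probability $e^{-(1+o(1))\ell}$. Since $\kappa<1$, Lemma \ref{design} gives colorings of large complete graphs with more rainbow paths than this. So long paths are not rainbow common, contrary to a conjecture on forests recorded in \cite[Section 3.2.4]{BDGZ}.
\end{remark}

\subsection{The upper bound}

Fix a small $\e>0$ and let $\ell=\lceil\log n/(\log d-\kappa-10\e)\rceil$. Then $\ell\to\infty$ and $\ell=o(d)$. Take $\Omega,\chi,C$ from Lemma \ref{design}. Label the vertices in advance, so that each label $\omega$ is used $n\Pr[\omega]\pm1$ times.

Each edge of $G$ independently takes each of eight new colors $a_1,\dots,a_4,b_1,\dots,b_4$ with probability $\e$. With the remaining probability $1-8\e$ it is a \emph{main} edge, colored by $\chi$. Call a vertex \emph{weak} if it has fewer than $\e d/2$ edges of some color $a_i$, and \emph{strong} otherwise. Let $C_0=\lceil20/\e\rceil$.

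\begin{lemma}\label{weak}
Whp, all degrees lie in $[1,10d]$, at most $n^{1-\e/10}$ vertices are weak, every vertex has fewer than $C_0$ weak neighbors, and no vertex of degree at most $C_0+1$ has a weak neighbor.
\end{lemma}

\begin{proof}
The degree bounds are standard. By Chernoff's bound a vertex is weak with probability at most $4e^{-\e d/9}\le n^{-\e/10}/d$, even if we ignore its edges to a bounded set of vertices. Markov's inequality gives the second claim. The expected number of violations is at most $n\cdot n^{-\e C_0/10}$ for the third claim, and $n\cdot O(d^{C_0}e^{-d})\cdot n^{-\e/10}$ for the fourth. Both are $o(1)$.
\end{proof}

\begin{lemma}\label{strong}
Whp, for any two strong vertices $x,y$ and any two forbidden colors, there is a rainbow path from $x$ to $y$ that uses only strong vertices and no forbidden color.
\end{lemma}

\begin{proof}
Expose the graph $G_a$ of edges with colors $a_1,\dots,a_4$; it determines the weak vertices. By Lemma \ref{weak} we may assume that $G_a$ has maximum degree at most $10d$, that at most $n^{1-\e/10}$ vertices are weak, and that each vertex has fewer than $C_0$ weak neighbors in $G_a$. The remaining pairs are independent. Each has a given color $b_i$ with probability $p_1\ge\e p$, and is main with probability $p_0\ge(1-8\e)p$.

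Fix $x,y$ and the forbidden colors. By symmetry assume that $a_1,a_2,b_1,b_2$ are allowed. Let $s=\lfloor\e d/10\rfloor$. Choose disjoint sets $S,T$ of $s$ strong vertices other than $x,y$, with $S$ joined to $x$ in color $a_1$ and $T$ joined to $y$ in color $a_2$.

A \emph{candidate} is a sequence $x',v_0,\dots,v_\ell,y'$ such that
\begin{itemize}
\item $x'\in S$, $y'\in T$, and the $v_t$ are distinct strong vertices outside $S\cup T\cup\{x,y\}$;
\item no two consecutive vertices are adjacent in $G_a$;
\item the labels of $v_0,\dots,v_\ell$ give distinct allowed colors under $\chi$.
\end{itemize}
It is \emph{present} if $x'v_0$ has color $b_1$, $v_\ell y'$ has color $b_2$, and the other $\ell$ pairs are main. A present candidate gives the required path. All candidates that use a pair require the same state of it. So Janson's inequality \cite[Theorem 2.18]{JLR} applies: none is present with probability at most $\exp(-\mu^2/\bar\Delta)$. Here $\mu$ is the expected number present, and $\bar\Delta$ is the expected number of ordered pairs of present candidates, possibly equal, that share an edge.

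Let $R\ge e^{-(\kappa+\e)\ell}$ be the probability in Lemma \ref{design}. Each label class has at least $n/(C\ell)-1$ vertices, and the first two conditions exclude $n^{1-\Omega(1)}$ vertices at each step. So there are $(1+o(1))s^2Rn^{\ell+1}$ candidates, and by the choice of $\ell$,
$$\mu\ge(1+o(1))\,s^2\e^2d^2\,\frac{\big((1-8\e)de^{-\kappa-\e}\big)^\ell}n=\Omega(d^4).$$
If $i$ of the $v_t$ are prescribed, the number of candidates is at most $(1+o(1))s^2Rn^{\ell+1}(C\ell/n)^i$. Prescribing $x'$ or $y'$ saves a further factor $s$.

The common edges of two different candidates form vertex disjoint subpaths. Fix the first candidate and sum over the second. Relative to $\mu$, a common initial or final subpath with $j$ edges contributes a factor at most $s^{-1}(C\ell/\e d)^j$. Any other common subpath with $j$ edges can be placed in at most $2(\ell+1)^2$ ways, each contributing at most $(C\ell/n)(C\ell/\e d)^j$. Since $\ell=o(d)$, the sums over $j\ge1$ are $\Sigma_1=o(1/s)$ and $\Sigma_2=o(\ell^3/n)$ respectively. Hence
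$$\frac{\bar\Delta}{\mu^2}\le\frac1\mu+(1+o(1))\big((1+\Sigma_1)^2e^{\Sigma_2}-1\big)=o(1/s).$$
As $s=\Omega(\log n)$, the failure probability is smaller than any power of $1/n$. A union bound finishes the proof.
\end{proof}

We now attach the weak vertices as in \cite{FT}. By Lemma \ref{weak}, the neighbor of a vertex of degree one is strong, and every other vertex has at least two strong neighbors. For each weak vertex of degree at least two, recolor two of its edges to strong vertices with two further colors, Red and Blue. We have now used at most $\ell+C+10$ colors. Enlarge the palette to size $\max\{Z_1,\ell+C+10\}$, and recolor the pendant edges with distinct colors from it. No edge between strong vertices has changed.

Given two vertices, move from each one that is weak to a strong neighbor. If both are weak, the two edges can be chosen with different colors. Forbid the colors of these edges and apply Lemma \ref{strong}, unless the two strong vertices coincide. This gives a rainbow path. So \whp\ $rc(G)\le\max\{Z_1,\ell+C+10\}$, and Theorem \ref{main} is proved. \qed

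\begin{proof}[Proof of Corollary \ref{cor}]
Here $\log d=\log\log n+o(1)$. So \whp\ $\diam(G)=L+o(L/\log\log n)$ and $rc(G)=\max\{Z_1,L+(\kappa+o(1))L/\log\log n\}$. A direct calculation gives $\E Z_1=(1+O(d^2/n))de^{-\omega}$ and $\operatorname{Var}Z_1=O(1+\E Z_1)$. The quantity $de^{-\omega}$ decreases with $\omega$. At $\omega=\log\log\log n-c/\log\log n$, with $c$ fixed, it equals $L+(c+o(1))L/\log\log n$. Since $\sqrt L=o(L/\log\log n)$, all three claims follow from Chebyshev's inequality.
\end{proof}

\section{Proof of Theorem \ref{regular}}\label{sec:reg}

Let $h=\sqrt{\lfloor r^2/4\rfloor}$. Then $h\le r/2<r-1$ and $r/h<3$.

\begin{lemma}\label{twoway}
In an edge colored graph with $n$ vertices and maximum degree at most $r$, at most $nrh^{\ell-1}$ directed rainbow paths use exactly a given set $U$ of $\ell\ge1$ colors.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_\ell$ be such a path, with colors $c_1,\dots,c_\ell$. Let $f_t$ count the edges at $x_t$ with a color in $\{c_{t+1},\dots,c_\ell\}$, and let $g_t$ count those with a color in $\{c_1,\dots,c_t\}$.

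Start at a uniformly random vertex, and repeatedly follow a uniformly random edge whose color is in $U$ and has not yet been used. This process traces our path with probability $1/(n\prod_{t<\ell}f_t)$, and its reverse with probability $1/(n\prod_{t>0}g_t)$. By Cauchy--Schwarz,
$$\sum_{\rm paths}\Big(\prod_{t<\ell}f_t\prod_{t>0}g_t\Big)^{-1/2}\le n.$$
Since $f_t+g_t\le r$, we have $f_tg_t\le h^2$ for $0<t<\ell$. So each summand is at least $1/(rh^{\ell-1})$.
\end{proof}

If $q$ colors suffice, then
$$n(n-1)\le\sum_{\ell\ge1}\binom q\ell nrh^{\ell-1}\le3n(1+r/2)^q,$$
which is the second bound of the theorem. For the first, let $H_2$ be the binary entropy function. Choose $0<\delta<1/4$ so small that $(1+\delta)(H_2(2\delta)+\log h)<\log(r-1)$, and let $q=\lfloor(1+\delta)\log_{r-1}n\rfloor$. There are $O(n^{2-\delta})$ paths of length at most $(1-\delta)\log_{r-1}n$. Any greater length satisfies $\ell\ge(1-2\delta)q$. So by Lemma \ref{twoway}, any coloring with $q$ colors has at most $nrq\,(e^{H_2(2\delta)}h)^q=o(n^2)$ longer rainbow paths. Hence $q$ colors do not suffice. \qed

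\section{Conclusion}\label{sec:concl}

We have found the rainbow connectivity of $G(n,p)$ at the connectivity threshold exactly when the pendant edges dominate, and otherwise up to an error $o(\log n/(\log\log n)^2)$. We do not know the terms of lower order, or whether in the second case $rc(G)$ is concentrated on a bounded number of values.

For fixed $r$, Theorem \ref{regular} and \cite{DFT,Mo} show that $rc(G(n,r))-\diam(G(n,r))$ has order $\log n$, but we have not determined the constant. Lemma \ref{walk} does not apply there, because the number of colors is much larger than the degree.

\medskip
{\bf Problem:} Does $rc(G(n,r))/\log n$ converge in probability? If the limit is written as $1/(\log r-\kappa_r)$, does $\kappa_r\to\kappa$ as $r\to\infty$?

\end{document}
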